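# The density of Lefschetz pencils over a finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety over a finite field $\mathbb F_q$. Poonen determined the density of its smooth hypersurface sections, and Nguyen showed that $X$ carries Lefschetz pencils defined over $\mathbb F_q$. We prove that the Lefschetz pencils have a positive density and express it in terms of the zeta function of $X$. There is no restriction on $q$ or on the characteristic. The error term is exponentially small in the degree and is uniform under extension of the ground field. As applications we count the simply branched maps of large degree from a given curve to the line, and we show that the weight-graded Euler characteristic of the space of Lefschetz pencils stabilizes in a linear range.

## 1. Introduction

Let $k=\mathbb F_q$, let $X\subset\mathbb P^N$ be a smooth, geometrically irreducible projective $k$-variety of dimension $n\ge1$, and let $M$ be a line bundle on $X$. The main case is $M=\mathcal O_X$. Put $S_d:=H^0(X,M(d))^2$. A pair $f=(f_0,f_1)\in S_d$ determines for every $t=(t_0:t_1)\in\mathbb P^1(\bar k)$ a *member* $X_t\subset X_{\bar k}$, with equation $t_1f_0-t_0f_1=0$. A singular point of $X_t$ is a point where the $1$-jet of this equation vanishes.

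One says that $f$ is a *Lefschetz pencil* if

- the differentials of $f_0$ and $f_1$ are independent at every common zero,
- all but finitely many members are nonsingular, and
- every other member has just one singular point, at which the quadratic part of its equation is nondegenerate.

Here a quadratic form is called nondegenerate if it is nonzero and defines a smooth quadric in $\mathbb P^{n-1}$ (which is empty if $n=1$).

Katz [6] proved that such pencils exist over $\bar k$ when $d$ is large. Over $k$ itself, already the existence of one smooth hypersurface section is a theorem, due to Gabber [5] and Poonen [8]. Poonen showed with his closed point sieve that these sections have density $\zeta_X(n+1)^{-1}$. Bucur and Kedlaya [3] extended this to complete intersections, with an error term that decays like a power of the degree. Bertucci [1] admitted more general conditions on $1$-jets, and Bilu and Howe [2] obtained analogues in the Grothendieck ring of varieties. All these density results concern conditions imposed at one point of $X$ at a time.

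The definition of a Lefschetz pencil compares different points, since no two critical points may have the same value. Nguyen [7] nevertheless proved by sieve methods that Lefschetz pencils exist over $k$. (We know this thesis only at second hand; see [9] for an exposition.) To our knowledge it has remained open whether they have a density, and what that density is.

**(1.1) Theorem.** *There are a real number $\delta(X)>0$, which depends only on $q$ and the zeta function of $X$, and an integer $d_1$, such that for $d\ge d_1$*
$$\left|\frac{\#\{f\in S_d: f\text{ is a Lefschetz pencil}\}}{\#S_d}-\delta(X)\right|\le q^{-d/25}.$$
*One and the same $d_1$ serves for all finite extensions of the ground field.*

The constant is obtained as follows. Let $a_e$ and $b_e$ be the numbers of closed points of degree $e$ of $X$ and of $\mathbb P^1$. Write $Q:=q^e$ and put
$$u_e:=(1-Q^{-n})(1-Q^{-n-1}),\qquad w_e:=Q^{-n-1}(1-Q^{-1})\prod_{i=1}^{\lceil n/2\rceil}(1-Q^{1-2i}).$$
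Then
$$\delta(X)=\prod_{e\ge1}\delta_e,\qquad \delta_e=\sum_{j\ge0}\delta_{e,j},\qquad 
\delta_{e,j}=j!\binom{a_e}{j}\binom{b_e}{j}(e\,w_e)^j\,u_e^{\,a_e-j}.\tag{1}$$
So there is one factor for each degree, where an Euler product would have one for each closed point. The $e$th factor is a weighted count of partial matchings between the points of degree $e$ of $X$ and those of $\mathbb P^1$.

*Example 1.* Take $X=\mathbb P^1$ and let $q$ grow. Up to terms $O(q^{-2})$ we have $\delta_1=1-\frac5{2q}$, $\delta_2=1-\frac1{2q}$ and $\prod_{e\ge3}\delta_e=1$. Hence $\delta(\mathbb P^1)=1-3/q+O(q^{-2})$. The coefficient $3$ reflects the three ways to fail: a common zero, a degenerate critical point, or a repeated critical value. Half of the last contribution comes from two rational critical points and half from a conjugate pair.

*Example 2.* The singular members of a Lefschetz pencil lie over finitely many closed points of $\mathbb P^1$. Let $\nu_e(f)$ be the number of those of degree $e$. We show in (4.3) that for a random Lefschetz pencil the $\nu_e$ are asymptotically independent, and that $\nu_e=j$ has limiting probability $\delta_{e,j}/\delta_e$. For instance, all $q+1$ rational members are smooth with limiting probability $u_1^{a_1}/\delta_1$.

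**(1.2)** Formula (1) is what one gets if the $2$-jets of $f$ at the closed points of $X$ are independent. They are so only for sets of points of total degree $O(d)$, and the main problem is to control points of larger degree. Poonen does this by adding $p$th powers to the equation, which decouples its value from its derivatives. We proceed differently. A condition that holds at a point, or at a pair of points, also holds at the Frobenius conjugates. We therefore pass to a large power of $X$, where away from the diagonals the conjugate conditions are linearly independent, and apply Bézout's theorem on the graph of Frobenius. This is done in Section 3. In Section 4 the remaining points are treated by a truncated inclusion–exclusion over forests.

Throughout, $C$ and the implied constants depend only on $X\subset\mathbb P^N$ and $M$, and remain valid when $k$ is replaced by a finite extension. For instance, $ea_e\le\#X(\mathbb F_Q)\le CQ^n$.

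## 2. The jets of a pencil

**(2.1)** Let $x\in X(\bar k)$. Given local coordinates $y_1,\dots,y_n$ and a trivialization of $M(d)$, the $2$-jet of $f$ at $x$ is a point of the affine space
$$J:=\bigl(\bar k[y]/(y)^3\bigr)^2,\qquad R:=\dim J.$$
The underlying $1$-jet is a $2\times(n+1)$ matrix. We call the jet, and also the point $x$,

- *regular* if this matrix has rank $2$;
- *Morse with value $t$* if it has rank $1$, the point $t=(f_0(x):f_1(x))$ is defined, and the quadratic part of $t_1f_0-t_0f_1$ is nondegenerate;
- *degenerate* otherwise.

These notions do not depend on the choices made. The locus of rank $\le1$ is irreducible of codimension $n$ in $J$, and the Morse jets form a nonempty open subset of it. So the degenerate jets form a closed subset of codimension $\ge n+1$.

Denote by $F$ the $q$th power Frobenius map. Since $f$ is defined over $k$, the points $x$ and $Fx$ have the same type, and if $x$ is Morse with value $t$, then $Fx$ has value $Ft$. So the terminology makes sense for a closed point $x$. The value of a closed Morse point lies in $\mathbb P^1(\kappa(x))$.

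We call a closed point *simple* if it is Morse and its value generates $\kappa(x)$ over $k$. It then lies over a closed point of $\mathbb P^1$ of the same degree. A closed point that is neither regular nor simple is *defective*. Two distinct simple points *collide* if they lie over the same closed point of $\mathbb P^1$; they then have the same degree.

**(2.2) Lemma.** *A pair $f$ is a Lefschetz pencil if and only if it has no defective points, no collisions, and at least one nonsingular member. In that case $\nu_e(f)$ is the number of its simple points of degree $e$.*

*Proof.* At a regular point no member is singular and the condition on common zeros holds. A Morse point is not a common zero, and it is singular only on the member given by its value. A degenerate point is either a common zero with dependent differentials or a singular point with degenerate quadratic part. The set of $t$ for which $X_t$ is singular is closed, because $X$ is proper.

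So $f$ is a Lefschetz pencil precisely when it has no degenerate points, some member is nonsingular, and distinct Morse points in $X(\bar k)$ have distinct values. For conjugate points the last condition says that every closed Morse point is simple. Given this, for nonconjugate points it says that there are no collisions. The last assertion follows. ∎

If $x$ is a closed point, then $\mathcal O_{X,x}/\mathfrak m_x^3\cong\kappa(x)[y]/(y)^3$, so there are finitely many $2$-jets at $x$. The *independent model* is the probability space in which a $2$-jet is chosen uniformly at every closed point, independently of the others. We write $\mathbf E$ for expectation in this model and $\mathbf E_d$ for the average over $f\in S_d$.

**(2.3) Lemma.** *In the independent model, a closed point of degree $e$ is*

- *regular with probability $u_e$,*
- *simple over a given closed point of $\mathbb P^1$ of degree $e$ with probability $ew_e$,*
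- *defective with probability $p_e=O(Q^{-n-1/2})$.*

*The probability that in degree $e$ there are no defective points, no collisions and exactly $j$ simple points is $\delta_{e,j}$. Moreover $0\le1-\delta_e=O(Q^{-1/2})$, and the product (1) converges to a positive number.*

*Proof.* The proportion of $2\times(n+1)$ matrices over $\mathbb F_Q$ of rank $2$ is $u_e$.

To find the probability of being Morse with a given value in $\mathbb P^1(\mathbb F_Q)$, we may apply $\mathrm{GL}_2(\mathbb F_Q)$ and assume that the value is $(0:1)$. The conditions are then that $f_0$ have zero $1$-jet, that $f_1(x)\ne0$, and that the quadratic part of $f_0$ be nondegenerate. They are independent, with probabilities
$$Q^{-n-1},\qquad 1-Q^{-1},\qquad \prod_{i=1}^{\lceil n/2\rceil}(1-Q^{1-2i}).$$
The last is the classical count of nondegenerate quadratic forms, obtained in every characteristic by summing $|\mathrm{GL}_n|/|\mathrm O|$ over the isometry classes. The product is $w_e$. A closed point of degree $e$ accounts for $e$ elements of $\mathbb P^1(\mathbb F_Q)$, which gives $ew_e$.

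The probability of being degenerate is $1-u_e-(Q+1)w_e=O(Q^{-n-1})$. Only $O(Q^{1/2})$ elements of $\mathbb P^1(\mathbb F_Q)$ fail to generate $\mathbb F_Q$ over $k$. This gives the bound on $p_e$.

We obtain $\delta_{e,j}$ by choosing the $j$ simple points and their distinct values, and requiring the other points to be regular. Finally,
$$1-\delta_e\le a_ep_e+\binom{a_e}2b_e(ew_e)^2=O(Q^{-1/2}),$$
and $\delta_e\ge u_e^{a_e}>0$. ∎

Fix $d_0\ge 0$ such that $M(d_0)$ is generated by its sections.

**(2.4) Lemma.** *Let $d\ge d_0+3m$. Then the $2$-jets of an element of $S_d\otimes\bar k$ can be prescribed at any $m$ distinct points of $X(\bar k)$. Hence $\mathbf E_d$ and $\mathbf E$ agree on every function of the $2$-jets at a set of closed points of total degree $\le m$.*

*Proof.* Let $x$ be one of the points. For each of the others, choose a linear form vanishing there but not at $x$. Multiply the cubes of these forms by a section of $M(d_0)$ and a suitable power of a linear form, both nonzero at $x$, and by an arbitrary quadratic form. The resulting sections of $M(d)$ realize every $2$-jet at $x$ and have zero $2$-jet at the other points.

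For the second assertion, note that surjectivity of a $k$-linear map can be checked over $\bar k$, and that a linear surjection preserves uniform distributions. ∎

## 3. Points of large degree

By the degree of an algebraic set over $\bar k$ we mean the sum of the degrees of its irreducible components. We use Bézout's theorem in the form that intersecting with a hypersurface of degree $h$ multiplies this degree by at most $h$. As is well known, it implies that a closed subset $Y\subset\mathbb A^D_{\bar k}$ satisfies
$$\#(Y\cap k^D)\le\deg(Y)\,q^{\dim Y}.\tag{2}$$
Indeed, a component of positive dimension is cut properly by one of the hypersurfaces $v_i^q=v_i$, and one proceeds by induction on the dimension.

Let $V$ be a finite dimensional $k$-vector space. Let $\phi:\mathbb A^m\times V\to\mathbb A^r$ be a polynomial map over $k$ that is linear in $v\in V$ and of degree $\le\Delta$ in $x\in\mathbb A^m$, where $r,\Delta\ge1$. For an integer $K\ge1$, we call $x\in\mathbb A^m(\bar k)$ *$K$-free* if the linear map
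$$V_{\bar k}\to\bar k^{\,rK},\qquad v\mapsto\bigl(\phi(F^jx,v)\bigr)_{0\le j<K},$$
is surjective. This is an open condition on $x$.

**(3.1) Proposition.** *Let $Z\subset(\mathbb A^m\times\mathbb A^r)_{\bar k}$ be closed of dimension $\le a$. The proportion of $v\in V$ such that $(x,\phi(x,v))\in Z$ for some $K$-free $x$ is at most*
$$\deg(Z)\,(rK\Delta)^a\,q^{-K(r-a)}.$$

*Proof.* The bound is additive over components and increases with $a$. So we may assume that $Z$ is irreducible of dimension $a$, and that the open subset $Z^\circ$ of $(x,y)\in Z$ with $x$ $K$-free is nonempty. Define $W\subset Z^\circ\times V_{\bar k}$ by the $rK$ equations
$$\phi(F^jx,v)=F^jy,\qquad 0\le j<K.\tag{3}$$
Then $W\to Z^\circ$ is a bundle of affine spaces of dimension $\dim V-rK$, and so $W$ is irreducible. Let $Y$ be the closure of its image in $V_{\bar k}$. We have
$$\dim Y=\dim V-rK+b\quad\text{with }0\le b\le\min(a,rK).$$
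If $v$ is $k$-rational, then $\phi(F^jx,v)=F^j\phi(x,v)$, so the equations with $j=0$ imply the others. Hence every $v$ that we are counting lies in $Y$.

We next bound $\deg Y$. Over a dense open subset $Y^\circ\subset Y$, the fibres of $W\to Y$ are nonempty locally closed subsets of $Z$ of pure dimension $a-b$. A general affine subspace $\Lambda\subset V_{\bar k}$ of dimension $rK-b$ meets $Y$ in $\deg Y$ distinct points, all in $Y^\circ$. A general affine subspace $\Lambda'\subset\mathbb A^{m+r}$ of codimension $a-b$ meets the fibre over each of these points in a nonempty finite set. So $W\cap(\Lambda'\times\Lambda)$ is finite and has at least $\deg Y$ elements.

Denoting projective closures by a bar, consider
$$P:=(\bar Z\cap\bar\Lambda')\times\bar\Lambda.$$
For general $\Lambda'$, the first factor has pure dimension $b$ and degree $\le\deg Z$. The equations (3) have degree $\le h:=\Delta q^{K-1}$ in $(x,y)$ and degree $\le1$ in $v$. So they extend to sections of the very ample bundle $\mathcal O(h,1)$ on $P$. In the corresponding embedding, $P$ has degree at most $\deg(Z)\binom{rK}{b}h^b$, and the equations define a linear section of $P$. The finite set $W\cap(\Lambda'\times\Lambda)$ is open in this linear section, so each of its points is an irreducible component. By Bézout's theorem,
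$$\deg Y\le\deg(Z)\binom{rK}{b}h^b.$$
It now follows from (2) that the proportion in question is at most
$$\deg(Y)\,q^{b-rK}\le\deg(Z)\,(rK\Delta q^K)^b\,q^{-rK}.$$
Since $b\le a$, this proves the proposition. ∎

**(3.2)** To apply this with $V=S_d$, we cover $X$ by finitely many affine open subsets $U$ defined over $k$. We require that on each of them some homogeneous coordinate $z$ be invertible, that $M$ have a generating section $\sigma$, and that there be étale coordinates. We fix a closed embedding $U\subset\mathbb A^m$ over $k$ and trivialize $M(d)$ by $\sigma z^d$. The $2$-jet of $f$ then becomes a map $U\to J$, linear in $f$.

The components of this map are restrictions of polynomials of degree $O(d)$. Indeed, $\bigoplus_{d\ge0}H^0(X,M(d))$ is finitely generated over the homogeneous coordinate ring of $\mathbb P^N$, so $f_i/\sigma z^d$ is a polynomial of degree $O(d)$ in the coordinates of $\mathbb A^m$. Taylor expansion is a fixed ring homomorphism $\mathcal O(U)\to\mathcal O(U)[y]/(y)^3$, and therefore multiplies degrees by at most a constant.

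Choosing such polynomials for a basis of $S_d$, we get a map $\phi_U:\mathbb A^m\times S_d\to J$ as in (3.1), with $r=R$ and $\Delta=O(d)$. For two charts we also have the map
$$((x,x'),f)\mapsto(\phi_U(x,f),\phi_{U'}(x',f)),$$
with $r=2R$. All these choices can be kept when $k$ is extended.

**(3.3) Corollary.** *Let $K\ge1$ and $d\ge d_0+6K$. Consider the $f\in S_d$ that have no defective points or collisions in degree $\le K$, but are not Lefschetz pencils. Their proportion is $O(d^{\,C}q^{-K/2})$.*

*Proof.* Put $K':=\lceil K/2\rceil$. We bound the probabilities of four events. Degrees of geometric points are taken over $k$.

(a) *There is a degenerate point of degree $\ge K$.* Such a point $x$ lies in some chart $U$. The points $F^jx$ with $0\le j<K$ are distinct, so $x$ is $K$-free by (2.4). Let $Z$ be the product of $U$ and the set of degenerate jets. Then $\dim Z\le R-1$, and (3.1) gives the bound $O(d^{\,C}q^{-K})$.

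(b) *For some $t$ of degree $<K'$, the member $X_t$ has a singular point of degree $\ge K$.* For fixed $t$, let $Z$ be the product of $U$ and the linear subspace of $J$ on which $t_1f_0-t_0f_1$ has zero $1$-jet. It has dimension $R-1$, and its degree does not depend on $t$. As in (a), each $t$ contributes $O(d^{\,C}q^{-K})$. There are $O(q^{K/2})$ such $t$, so the total is $O(d^{\,C}q^{-K/2})$.

(c) *Two distinct Morse points $x,x'\in X(\bar k)$ have the same value $t$, of degree $\ge K'$.* Both $F^jx$ and $F^jx'$ are Morse points with value $F^jt$, and these values are distinct for $0\le j<K'$. So the $2K'$ points $F^jx,F^jx'$ are distinct, even if $x$ and $x'$ are conjugate. By (2.4), the pair $(x,x')\in U\times U'$ is $K'$-free.

Let $Z$ be the product of $U\times U'$ and the closure of the set of pairs of Morse jets with equal values. The value is a nonconstant function on the irreducible variety of Morse jets, so
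$$\dim Z\le 2n+2(R-n)-1=2R-1.$$
Now (3.1) gives the bound $O(d^{\,C}q^{-K'})$.

(d) *There are no defective points or collisions at all, but every member is singular.* Fix a closed point of $\mathbb P^1$ of degree $K$. Some simple point of degree $K$ must lie over it. By (2.3) and (2.4), this has probability at most $a_KKw_K=O(q^{-K})$.

Let $f$ be as in the statement. By (2.2), either (d) holds or $f$ has a defective point or a collision in degree $>K$. In the latter case, either (a) holds or two distinct geometric Morse points of degree $>K$ share a value $t$. Then (b) or (c) holds, according to the degree of $t$. ∎

## 4. A sieve for collisions

Let $K>\rho\ge0$ be integers. Let $\Pi$ be the set of closed points $x$ with $\rho<\deg x\le K$, totally ordered in any way. Let $G$ be the indicator function of the event that there are no defective points or collisions in $\Pi$. We wish to compare $\mathbf E_d(G)$ with $\mathbf E(G)$ when $K$ is proportional to $d$, although the total degree of $\Pi$ is then far beyond the reach of (2.4).

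We use Buchstab's identity and Rankin's trick, as in the combinatorial sieve [4]. Inclusion–exclusion over all pairs of points would give a sum over all graphs, which has too many terms. As in Whitney's theorem on broken circuits [10], it can be reduced to a sum over forests.

For $x\in\Pi$ put
$$c_x:=[x\text{ is defective}]+\sum_{x'<x}[x\text{ collides with }x'],$$
where brackets denote indicator functions. For $I\subset\Pi$ write $c_I:=\prod_{x\in I}c_x$ and $\deg I:=\sum_{x\in I}\deg x$. Define
$$A:=\sum_{\deg I\le K}(-1)^{|I|}c_I,\qquad B:=\sum_{K<\deg I\le2K}c_I.$$

**(4.1) Lemma.** *For every choice of jets, $|G-A|\le B$.*

*Proof.* Suppose that $x$ is the first point with $c_x\neq0$. We claim that $c_x=1$. A defective point collides with nothing. If $x$ collided with two points $x'<x''<x$, then these would collide with each other and $c_{x''}$ would be nonzero. This proves the claim.

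So the product of the $1-c_x$ over any initial segment of $\Pi$ is $0$ or $1$, and the product over all of $\Pi$ is $G$. Put $P_I:=\prod_{x<\min I}(1-c_x)$, with the convention $\min\emptyset=\infty$, so that $P_\emptyset=G$. Telescoping gives
$$c_IP_I=c_I-\sum_{x<\min I}c_{I\cup\{x\}}P_{I\cup\{x\}}.$$
Start with $I=\emptyset$ and apply this identity to every term with $\deg I\le K$ that arises. We find
$$G=A+\sum(-1)^{|I|}c_IP_I,$$
where the sum is over the $I$ with $\deg I>K\ge\deg(I-\{\min I\})$. These have degree at most $2K$. Since $c_I\ge0$ and $0\le P_I\le1$, the lemma follows. ∎

**(4.2) Lemma.** *With $\theta:=0.49$ we have $\mathbf E(B)=O(q^{-\theta K})$.*

*Proof.* The variable $c_x$ involves only points of the same degree as $x$. So by independence,
$$\mathbf E(B)\le q^{-\theta K}\sum_{I\subset\Pi}q^{\theta\deg I}\,\mathbf E(c_I)=q^{-\theta K}\prod_{\rho<e\le K}T_e,
\qquad T_e:=\mathbf E\prod_{\deg x=e}(1+Q^\theta c_x).$$
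It suffices to bound the product of the $T_e$ independently of $K$.

Expand $T_e$ using the definition of $c_x$. In each term, every point is left alone, or marked as defective, or joined by an edge to one smaller point. The edges form a forest. The term vanishes if a marked point lies on an edge. Otherwise its expectation is a product of contributions from the marked points and from the trees with at least two vertices.

A marked point contributes $Q^\theta p_e$. A tree with $s$ vertices requires all its vertices to be simple over one closed point, and so contributes $Q^{\theta(s-1)}b_e(ew_e)^s$. A given set of $s$ points carries $(s-1)!$ such trees, since every vertex but the smallest chooses a smaller one. If we drop the requirement that the pieces be disjoint, we get
$$\log T_e\le a_eQ^\theta p_e+\sum_{s=2}^{a_e}\binom{a_e}{s}(s-1)!\,Q^{\theta(s-1)}b_e(ew_e)^s.$$

The first term is $O(Q^{\theta-1/2})$ by (2.3). Since $ea_ew_e\le C/Q$ and $b_e\le2Q$, the $s$th term of the sum is at most $2C(CQ^{\theta-1})^{s-1}$. Hence $\log T_e=O(Q^{\theta-1/2})$ as soon as $CQ^{\theta-1}\le\frac12$. For the remaining $e$, the numbers $Q$, $e$ and $a_e$ are bounded, and hence so is $T_e$. The lemma follows because $\sum_e2^{e(\theta-1/2)}$ converges. ∎

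**(4.3) Theorem.** *Let $\rho\ge0$ and $j_1,\dots,j_\rho\ge0$. For all sufficiently large $d$, the proportion of $f\in S_d$ that are Lefschetz pencils with $\nu_e(f)=j_e$ for all $e\le\rho$ differs by at most $q^{-d/25}$ from*
$$\prod_{e\le\rho}\delta_{e,j_e}\prod_{e>\rho}\delta_e.$$

*Proof.* Let $\chi$ be the indicator function of the event that in each degree $e\le\rho$ there are no defective points, no collisions and exactly $j_e$ simple points. It depends on the jets at a set of points of total degree $m_0:=\sum_{e\le\rho}ea_e$. Take
$$K:=\lfloor(d-d_0-3m_0)/12\rfloor,$$
and assume that $d$ is so large that $K>\rho$. By (2.2) and (3.3), the proportion to be estimated is
$$\mathbf E_d(\chi G)+O(d^{\,C}q^{-K/2}).$$

Each $c_I$ is a sum of functions, each of which depends on the jets at a set of points of total degree $\le2\deg I$. So $\chi A$ and $B$ are linear combinations of functions involving total degree $\le4K+m_0$. By (2.4),
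$$\mathbf E_d(\chi A)=\mathbf E(\chi A),\qquad \mathbf E_d(B)=\mathbf E(B).$$
Applying (4.1) in both probability spaces, and then (4.2), we obtain
$$|\mathbf E_d(\chi G)-\mathbf E(\chi G)|\le2\,\mathbf E(B)=O(q^{-\theta K}).$$

By (2.3),
$$\mathbf E(\chi G)=\prod_{e\le\rho}\delta_{e,j_e}\prod_{\rho<e\le K}\delta_e,$$
and this differs from the infinite product by $O(q^{-K/2})$. The total error is therefore $O(d^{\,C}q^{-\theta K})$. Since $\theta/12>1/25$, it is at most $q^{-d/25}$ for large $d$. ∎

*Proof of (1.1).* Take $\rho=0$ in (4.3). The positivity of $\delta(X)$ was shown in (2.3), and $n$ and the $a_e$ are determined by $q$ and the zeta function.

Here $m_0=0$, so neither $K$ nor the constants in the bound $O(d^{\,C}q^{-\theta K})$ change under extension of the ground field. The ratio of this bound to $q^{-d/25}$ is $O(d^{\,C}q^{d/25-\theta K})$. Once the exponent is negative, this is $O(d^{\,C}2^{d/25-\theta K})$, which tends to zero. So $d_1$ can be chosen independently of the extension. ∎

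## 5. Branched coverings and the space of Lefschetz pencils

Suppose first that $X$ is a curve of genus $g$ and class number $h$. We call a morphism $X\to\mathbb P^1$ of degree $m$ *simply branched* if it is separable and every geometric fibre has at least $m-1$ points.

**(5.1) Corollary.** *There is a $c>0$ such that, as $m\to\infty$, the number of simply branched $k$-morphisms $X\to\mathbb P^1$ of degree $m$ is*
$$\frac{h\,q^{2(m+1-g)}}{q-1}\bigl(\delta(X)+O(q^{-cm})\bigr).$$

*Proof.* A morphism of degree $m$ is given by a line bundle of degree $m$ and a pair of sections without common zero, the pair being taken up to $k^\times$. The morphism is simply branched if and only if the pair is a Lefschetz pencil.

Since $X$ has a divisor of degree one, there are $h$ line bundles of each degree. For $m>2g-2$, each has $q^{2(m+1-g)}$ pairs of sections. Every line bundle has the form $M(d)$, where $M$ is one of the finitely many line bundles with $0\le\deg M<\deg\mathcal O_X(1)$. We apply (1.1) to each of these $M$; the constant $\delta(X)$ is the same for all of them. ∎

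We return to arbitrary dimension. The uniformity in (1.1) has a cohomological consequence. Put $D:=\dim_kS_d$. The Lefschetz pencils form a constructible subset $\mathcal L_d$ of the affine space $\mathbb A^D_k$ attached to $S_d$. For a prime $\ell\nmid q$, let $\varepsilon_d$ be the compactly supported $\ell$-adic Euler characteristic of $\mathcal L_d$, twisted by $\mathbb Q_\ell(D)$. We regard it as an element of the Grothendieck group of $\bar{\mathbb Q}_\ell$-vector spaces with an action of geometric Frobenius.

**(5.2) Corollary.** *If $d'\ge d\ge d_1$, then $\varepsilon_d$ and $\varepsilon_{d'}$ have the same part of weight $-w$ for every $w<2d/25$.*

*Proof.* By Grothendieck's trace formula, the trace of the $m$th power of Frobenius on $\varepsilon_d$ is $q^{-mD}\#\mathcal L_d(\mathbb F_{q^m})$. This is the proportion of Lefschetz pencils over $\mathbb F_{q^m}$. By (1.1), the trace on $\varepsilon_d-\varepsilon_{d'}$ therefore has absolute value at most $2q^{-md/25}$ for all $m\ge1$.

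Embed $\bar{\mathbb Q}_\ell$ in $\mathbb C$, and write this trace as a finite sum $\sum_\alpha n_\alpha\alpha^m$ over distinct eigenvalues, with $n_\alpha\in\mathbb Z$. Its generating function
$$\sum_\alpha \frac{n_\alpha\alpha z}{1-\alpha z}$$
is then holomorphic for $|z|<q^{d/25}$. So $n_\alpha=0$ whenever $|\alpha|>q^{-d/25}$. An eigenvalue of weight $-w$ has absolute value $q^{-w/2}$, and the assertion follows. ∎

*Remark.* This is a statement about Euler characteristics; we make no claim here about the individual cohomology groups of $\mathcal L_d$. We have not tried to optimize the constant $1/25$.
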